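\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{\bf Lattice-free integral simplices of width $2d-O(\sqrt d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A simplex with vertices in $\Z^d$ is \emph{lattice-free}, or \emph{empty}, if it contains no other point of $\Z^d$. Every integral polytope can be cut into such simplices, and in toric geometry they describe terminal quotient singularities.

How wide can they be? Let $w(d)$ be the largest lattice width of a lattice-free simplex of dimension $d$. Kantor [K] proved that $\liminf w(d)/d\ge 1/e$. The best published constant is $1.1346\ldots$, due to Doolittle, Katth\"an, Nill and Santos [DKNS]. If the vertices may be arbitrary real points, and only interior lattice points are forbidden, Mayrhofer, Schade and Weltge [MSW] reach the width $2d-O(\sqrt d)$. We show that lattice-free integral simplices reach it too.

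\begin{theorem}
Let $d>110$. For every sufficiently large integer $p$ there is a lattice-free simplex of dimension $d$, volume $p/d!$ and width greater than
\[ 2d-21\sqrt d. \]
\end{theorem}

For $d\le110$ the bound is negative. Wang and Xue [WX] have proved that a convex body without interior lattice points has width less than $2d$. Hence
\[ w(d)=2d-O(\sqrt d), \]
and no such body is wider than our simplices by more than $21\sqrt d$.

The proof takes as vertices the increments of integer sequences which are superharmonic for a suitable averaging operator. A minimum principle excludes all other lattice points, and a positive quadratic form bounds the width from below (par.~III). A lifting then adjusts the dimension and the volume (par.~II).

One would like to know that $2d-w(d)$ has order exactly $\sqrt d$. We do not prove this. We prove it for the \emph{Laplacian} simplices (par.~IV), which are those governed by a minimum principle of the above kind.

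\begin{theorem}
A Laplacian simplex of dimension $d$ without interior lattice points has width less than $2d-\frac13\sqrt{8d}+1$.
\end{theorem}

The simplices of [MSW] are Laplacian, and those of Theorem 1 project into Laplacian simplices without interior lattice points. So neither method can give an error of smaller order than $\sqrt d$.

\medskip
\noindent{\bf Notations}

\noindent $\sigma_d$: the simplex with vertices $0,e_1,\dots,e_d$.

\noindent $\one$: the vector $(1,\dots,1)$.

\noindent $\|\xi\|=\max_i(0,\xi_i)-\min_i(0,\xi_i)$: the length of the image of $\sigma_d$ under the linear form $\xi$.

\noindent $\nabla X(t)=X(t)-X(t-1)$, for a sequence $X:\Z\to\R$.

\noindent $\chi_q$: the sequence equal to $1$ at $q$ and to $0$ elsewhere.

\section{From polytopes to simplices}

\subsection{Width}

\begin{definition}
The \emph{width} of a convex body $P\subset\R^d$ is
\[ w(P)=\min_{u\in\Z^d\setminus\{0\}}\ \max_{x,x'\in P}\langle u,x-x'\rangle . \]
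The body is \emph{hollow} if its interior does not meet $\Z^d$. The supremum of the widths of hollow bodies in $\R^d$ is denoted by $\mathrm{Flt}(d)$.
\end{definition}

The same words apply to any lattice in an affine space. As in [K], one may fix the simplex $\sigma_d$ and vary the lattice. For a primitive $y\in\Z^d$ and an integer $p\ge1$, put
\[ M(y)=\Z^d+\Z\,\frac yp . \]
With respect to $M(y)$, the simplex $\sigma_d$ has volume $p/d!$ and width
\begin{equation}\label{dual}
\min\{\|\xi\| : \xi\in\Z^d\setminus\{0\},\ \langle\xi,y\rangle\in p\Z\}.
\end{equation}

\subsection{Earlier results}

\noindent\emph{Small dimensions.} One has $w(2)=w(3)=1$ [Wh] and $w(4)=4$ [HZ, IS].

\smallskip
\noindent\emph{Lattice-free simplices.} Kantor obtained his bound by counting lattices $M(y)$ with $p$ prime. Seb\H{o} [S] gave explicit simplices of width $d-2$. The circulant simplices of [DKNS] have width $(1/\log(1+\sqrt2)+o(1))\,d$. That paper asks for the limit of $w(d)/d$, and whether it equals the limit of $\mathrm{Flt}(d)/d$. By Theorem 1 and [WX], both limits are $2$.

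\smallskip
\noindent\emph{Hollow bodies.} Codenotti and Santos [CS] obtained the ratio $1.138\ldots$, and [MSW] gives
\[ \mathrm{Flt}(d)\ge 2d-\sqrt{8d+8}+3 . \]
The simplices used for this bound are not integral.

\smallskip
\noindent\emph{Upper bounds.} Hollow simplices have width $O(d\log d)$ by [BLPS]. Theorem 1.1 of [WX] states that
\begin{equation}\label{WX}
\mathrm{Flt}(d)\le \frac{2d}{(d+1)^{1/d}}=2d-(2+o(1))\log d .
\end{equation}
The bound $2d$ has also been announced in [SZ].

The proofs of Theorems 1 and 2 depend on none of these results.

\subsection{Lifting}

The next statement combines the lattices $M(y)$ with the idea of lifting a polytope of lower dimension, as in [HZ, BHHS].

\begin{proposition}\label{lift}
Let $1\le r<d$, and let $x_0,\dots,x_d\in\Z^r$ have convex hull $P$. Assume that:

i) the differences $x_i-x_j$ generate $\Z^r$;

ii) if a convex combination $\sum\lambda_ix_i$ lies in $\Z^r$, then some $\lambda_i$ equals $1$.

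\noindent Then there is a primitive $y\in\Z^d$ such that, for every sufficiently large integer $p$, the simplex $\sigma_d$ is lattice-free and has width at least $w(P)$ with respect to $M(y)$. Moreover, an affine map sends $M(y)$ onto $\Z^r$ and $\sigma_d$ onto $P$.
\end{proposition}

\begin{proof}
Take $x_0=0$ and define a linear map $\pi$ by $\pi(e_i)=x_i$. By i), $\pi(\Z^d)=\Z^r$. The kernel $\Gamma$ of $\pi$ in $\Z^d$ has rank $d-r\ge1$.

Let $\Xi$ be the finite set of non-zero $\xi\in\Z^d$ with $\|\xi\|<w(P)$. No $\xi\in\Xi$ vanishes on $\Gamma$. Otherwise $\xi=u\circ\pi$ for a non-zero integral form $u$, and then $\|\xi\|\ge w(P)$. So there is a primitive $y\in\Gamma$ with $\langle\xi,y\rangle\ne0$ for all $\xi\in\Xi$. When $p$ exceeds all the numbers $|\langle\xi,y\rangle|$, the width \eqref{dual} is at least $w(P)$.

Since $\pi(y)=0$, we have $\pi(M(y))=\Z^r$. By ii), every point of $\sigma_d\cap M(y)$ is a vertex.
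\end{proof}

\section{Building wide simplices}

Fix integers $N\ge6$ and $L\ge8$, and put $n=LN$. We write the integer $t=\ell N+i$, with $0\le i<N$, as $(\ell,i)$, and we say that $t$ lies in \emph{layer} $\ell$. For a sequence $X:\Z\to\R$, the vector of its values on layer $\ell$ is $X_\ell\in\R^N$. All sequences will have at most linear growth.

\subsection{An averaging operator}

Put
\[ \eta=\frac5{N+5}<\frac12,\qquad \theta=1-\eta,\qquad\text{so that}\quad N\eta=5\theta . \]
Let $Q$ and $F$ be the strictly lower triangular matrices with entries
\[ Q_{ij}=\eta(1-2\eta)^{i-j-1},\qquad F_{ij}=\eta\,\theta^{i-j-1}\qquad(0\le j<i<N). \]
The identity of power series
$\bigl(1-\frac{\eta x}{1-(1-2\eta)x}\bigr)\bigl(1+\frac{\eta x}{1-\theta x}\bigr)=1$
gives
\begin{equation}\label{QF}
(I-Q)(I+F)=I .
\end{equation}
The $i$-th row of $F$ has sum $1-\theta^i$. The $i$-th row of $Q$ has sum
\[ \mu_i=\tfrac12\bigl(1-(1-2\eta)^i\bigr)\in[0,\tfrac12), \]
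and its $j$-th column has sum $\mu_{N-1-j}$. Put
\[ \kappa=1-\frac1N\sum_i\mu_i=\frac12+\frac{1-(1-2\eta)^N}{20\,\theta},\qquad \delta=2-\frac1\kappa . \]
We have $\frac12<\theta<1$ and $0<(1-2\eta)^N\le e^{-10\theta}<\frac1{10}$. Therefore
\begin{equation}\label{const}
0.545<\kappa<0.6,\qquad \tfrac17<\delta<\tfrac37 .
\end{equation}

To a sequence $X$ we attach two families of weighted means:
\[ E_\ell=\frac1{\kappa N}\langle\one,(I-Q)X_\ell\rangle=\sum_j\frac{1-\mu_{N-1-j}}{\kappa N}\,X(\ell,j),
\qquad H_\ell=\kappa\sum_{h\ge0}(1-\kappa)^hE_{\ell-h}. \]
In each of them the weights are positive and have sum $1$. Also $H_\ell=\kappa E_\ell+(1-\kappa)H_{\ell-1}$. Define
\begin{equation}\label{A}
AX(\ell,i)=(QX_\ell)_i+(1-\mu_i-\kappa\mu_i)\,E_{\ell-1}+\kappa\mu_i\,H_{\ell-2}.
\end{equation}
Thus $AX(t)$ is a convex combination of the values $X(t')$ with $t'<t$. Its weights decay geometrically, and they are positive on the whole layer preceding that of $t$. The operator $A$ commutes with the shift by $N$.

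The following minimum principle plays the part of the argument on cyclic partial sums in [MSW].

\begin{lemma}\label{barrier}
Let $X:\Z\to\Z$ satisfy $X(t+n)=X(t)+L-1$ for all $t$. Then $X(t)\le AX(t)$ for some $t$.
\end{lemma}

\begin{proof}
Let $J(\ell,i)=\ell$. For this sequence, $E_{\ell-1}=\ell-1$ and $H_{\ell-2}=\ell-1-1/\kappa$. So \eqref{A} gives $AJ=J-1$.

The sequence $X-J$ decreases by $1$ over each period. Hence there is a first $t$ with $X(t)<J(t)$. Before $t$ we have $X\ge J$, and so
\[ AX(t)\ge AJ(t)=J(t)-1\ge X(t).\qedhere \]
\end{proof}

The Green function of $A$ becomes constant after two layers. This is what will make rounding cheap. For $q=(m,j)$ put
\[
g_q(\ell,i)=\begin{cases}
0&\text{if }(\ell,i)<q,\\
N&\text{if }(\ell,i)=q,\\
5\theta^{i-j}&\text{if }\ell=m,\ i>j,\\
1-\delta+\theta^i&\text{if }\ell=m+1,\\
1&\text{if }\ell\ge m+2.
\end{cases}
\]

\begin{lemma}\label{green}
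$g_q-Ag_q=N\chi_q$.
\end{lemma}

\begin{proof}
Everything vanishes before layer $m$. On layer $m$ the vector of values is $N(I+F)e_j$. By \eqref{QF} the identity holds there, and $E_m=1/\kappa$, $H_m=1$.

On layer $m+1$ the vector of values is $\kappa^{-1}\one-F\one$. Since $(I-Q)F=Q$, its image under $I-Q$ has entries
\[ \frac{1-\mu_i}\kappa-\mu_i=(1-\mu_i-\kappa\mu_i)E_m . \]
As $H_{m-1}=0$, this is the identity on layer $m+1$. These entries have mean $\kappa$, so $E_{m+1}=1$.

For $\ell\ge m+2$ we now have $E_{\ell-1}=H_{\ell-2}=1$. Hence $Ag_q=1$ on layer $\ell$.
\end{proof}

\subsection{The vertices}

For $q=(m,j)$ define a staircase
\[
C_q(t)=\begin{cases}
0&\text{if }t<q-N,\\
1&\text{if $t\ge q-N$ lies in layer }m-1,\\
2&\text{on layer }m,\\
3&\text{on layer }m+1,\\
4&\text{on all later layers,}
\end{cases}
\]
and two integer sequences
\[ V_q=\lceil (L-5)g_q\rceil+C_q,\qquad V_q'=V_q+\chi_q . \]
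Both agree with $C_q$ before layer $m$. Both are equal to $L-1$ from layer $m+2$ on.

\begin{lemma}\label{super}
If $V=V_q$ or $V=V_q'$, then $V\ge AV$ everywhere. The inequality is strict on the layers $m$, $m+1$ and $m+2$.
\end{lemma}

\begin{proof}
By Lemma \ref{green}, it suffices to prove this for $W=V-(L-5)g_q$. Outside layers $m$ and $m+1$ we have $W=C_q$. On layer $m$ the values of $W$ lie in $[2,3]$, and are not all equal to $3$. On layer $m+1$ they lie in $[3,4)$.

Up to the end of layer $m-1$, the sequence $W$ is non-decreasing, so $AW\le W$ there. On layer $m$,
\[ AW(m,i)\le3\mu_i+(1-\mu_i)<2 . \]
On layer $m+1$ we use $E_m<3$, $H_{m-1}\le1$ and $\kappa>\frac12$:
\[ AW(m+1,i)<4\mu_i+3(1-\mu_i-\kappa\mu_i)+\kappa\mu_i=3-(2\kappa-1)\mu_i\le3 . \]
From layer $m+2$ on, $W$ equals its maximum $4$, so $AW\le W$. This is strict on layer $m+2$, because $E_{m+1}<4$.
\end{proof}

Index the coordinates of $\R^n$ by $\Z/n\Z$, and put
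\[ v_q=\sum_{t\in\Z}\nabla V_q(t)\,e_t,\qquad v_q'=\sum_{t\in\Z}\nabla V'_q(t)\,e_t=v_q+e_q-e_{q+1}. \]
These sums are finite and depend only on $q$ modulo $n$. They are integral points of the hyperplane
\[ \mathcal H=\{x\in\R^n:\ \langle\one,x\rangle=L-1\}, \]
which we equip with the lattice $\mathcal H\cap\Z^n$. We identify vectors of $\R^n$ with $n$-periodic sequences.

\begin{lemma}\label{empty}
If a convex combination of the $2n$ points $v_q,v_q'$ is integral, then one of its coefficients equals $1$.
\end{lemma}

\begin{proof}
Let $x=\sum_{q\bmod n}(\lambda_qv_q+\lambda'_qv'_q)$ be integral, and extend the coefficients periodically. Put
\[ X(t)=\sum_{q\in\Z}\Bigl(\lambda_q\bigl(V_q(t)-V_q(0)\bigr)+\lambda'_q\bigl(V'_q(t)-V'_q(0)\bigr)\Bigr). \]
The terms are bounded, and only $O(|t|+N)$ of them are non-zero. So $A$ may be applied term by term:
\begin{equation}\label{XAX}
X-AX=\sum_{q\in\Z}\bigl(\lambda_q(V_q-AV_q)+\lambda'_q(V'_q-AV'_q)\bigr).
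\end{equation}
We have $X(0)=0$ and $\nabla X=x$. Hence $X$ is integral and $X(t+n)=X(t)+L-1$.

Call a layer \emph{occupied} if it contains some $q$ with $\lambda_q+\lambda'_q>0$. Suppose that among any three consecutive layers one is occupied. Then \eqref{XAX} and Lemma \ref{super} give $X>AX$ everywhere, contrary to Lemma \ref{barrier}.

By periodicity, there is therefore an occupied layer $m$ such that the layers $m-3$, $m-2$, $m-1$ are not occupied. Take $q$ in layer $m$ with $\lambda_q+\lambda'_q>0$. We compute $\nabla X(q-N)$, noting that $q-N$ lies in layer $m-1$.

\begin{itemize}
\item The sequences indexed by layers $\le m-4$ are constant from layer $m-2$ on. They contribute $0$.
\item Those indexed by layers $\ge m+1$ vanish before layer $m$. They contribute $0$.
\item For $\tilde q$ in layer $m$, the only jump of $V_{\tilde q}$ or $V'_{\tilde q}$ before layer $m$ is a jump of $1$ at $\tilde q-N$.
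\end{itemize}

Thus $\lambda_q+\lambda'_q=x(q-N)$. This is a positive integer, so it equals $1$. Then $x=v_q+\lambda'_q(e_q-e_{q+1})$, and $\lambda'_q$ is $0$ or $1$.
\end{proof}

The use of a unit entry to read off a barycentric coordinate goes back to Seb\H{o}'s examples [S]. The points $v'_q$ serve only for the next lemma.

\begin{lemma}\label{span}
The differences of the points $v_0,\dots,v_{n-1},v'_0,\dots,v'_{3N-1}$ generate $\{x\in\Z^n:\langle\one,x\rangle=0\}$.
\end{lemma}

\begin{proof}
The group they generate contains $f_t=e_t-e_{t+1}$ for $0\le t<3N$. The integer sequence $V_{t+N}-V_{t+N+1}$ equals $1$ at $t$ and vanishes outside $[t,t+3N]$. Hence
\[ v_{t+N}-v_{t+N+1}\in f_t+\Z f_{t+1}+\dots+\Z f_{t+3N}. \]
By descending induction, starting from $t=-1$, the group contains every $f_t$.
\end{proof}

\subsection{The width}

Let $z$ be an $n$-periodic sequence. Put
\[ |z|^2=\sum_{t\bmod n}z(t)^2,\qquad s_m=\sum_iz(m,i),\qquad r_m=\sum_i\theta^iz(m,i). \]
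For $q$ in layer $m$, let $T_q$ be the sequence equal to $0$ before layer $m$, to $\frac12$ on it, and to $1$ after it.

\begin{lemma}\label{form}
$\displaystyle 2\sum_{q\bmod n}\ \sum_{t\in\Z}z(q)z(t)\,(g_q-T_q)(t)\ \ge\ (2N-5)|z|^2 .$
\end{lemma}

\begin{proof}
By the definition of $g_q$, the left side equals
\begin{equation}\label{expand}
(2N-5)|z|^2+\sum_{m\bmod L}\Bigl(5\sum_{i,j}\theta^{|i-j|}z(m,i)z(m,j)-s_m^2+2(r_m-\delta s_m)s_{m-1}\Bigr).
\end{equation}
Fix $m$. Write $z_j=z(m,j)$ and $u_j=\sum_{i\ge j}\theta^{i-j}z_i$. Then $z_j=u_j-\theta u_{j+1}$, with $u_N=0$ and $u_0=r_m$. Therefore
\[ \sum_{i,j}\theta^{|i-j|}z_iz_j=\sum_j(u_j^2-\theta^2u_{j+1}^2)=r_m^2+(1-\theta^2)\sum_{j\ge1}u_j^2,
\qquad s_m-r_m=\eta\sum_{j\ge1}u_j . \]
We have $5(1-\theta^2)/(\eta^2N)=(1+\theta)/\theta\ge2$. So the Cauchy--Schwarz inequality gives
\[ 5\sum_{i,j}\theta^{|i-j|}z_iz_j\ge5r_m^2+2(s_m-r_m)^2 . \]
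The term of index $m$ in \eqref{expand} is thus at least
\[ 7r_m^2+2r_m(s_{m-1}-2s_m)+s_m^2-2\delta s_ms_{m-1}
\ \ge\ s_m^2-2\delta s_ms_{m-1}-\tfrac17(s_{m-1}-2s_m)^2 . \]
Summing over $m$ modulo $L$, we obtain
\[ \tfrac27\sum s_m^2+\bigl(\tfrac47-2\delta\bigr)\sum s_ms_{m-1}. \]
This is non-negative, because $|\frac47-2\delta|\le\frac27$ by \eqref{const}.
\end{proof}

\begin{proposition}\label{explicit}
The points $v_0,\dots,v_{n-1}$ are the vertices of a lattice-free simplex of dimension $LN-1$, whose width is at least
\[ \omega=(L-5)(2N-5)-3N=2LN-13N-5L+25 . \]
\end{proposition}

\begin{proof}
A non-constant integral form on $\mathcal H$ is given by a non-constant $c\in\Z^n$. Put
\[ \xi_q=\langle c,v_q\rangle,\qquad z(t)=c(t)-c(t+1). \]
Then $z$ is integral and non-zero, and its sum over a period is $0$. We claim that
\begin{equation}\label{claim}
2\sum_{q\bmod n}z(q)\,\xi_q\ge\omega|z|^2 .
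\end{equation}
Define $R_q$ by
\[ V_q=(L-1)T_q+(L-5)(g_q-T_q)+R_q . \]
The last two terms have finite support. For $q$ in layer $m$, summation by parts gives
\[ \xi_q=(L-1)\,\frac{c(m,0)+c(m+1,0)}2+(L-5)\sum_tz(t)(g_q-T_q)(t)+\sum_tz(t)R_q(t). \]
We estimate the contributions of these three terms to the left side of \eqref{claim}.

a) Since $s_m=c(m,0)-c(m+1,0)$, the first contributes
\[ (L-1)\sum_{m\bmod L}\bigl(c(m,0)^2-c(m+1,0)^2\bigr)=0 . \]

b) By Lemma \ref{form}, the second contributes at least $(L-5)(2N-5)|z|^2$.

c) The sequence $R_q$ is $C_q-4T_q$ plus the rounding error. Its values lie in $\{0,1\}$ on layer $m-1$, in $[0,1)$ on layer $m$, and in $[-1,0)$ on layer $m+1$. It vanishes on the other layers, and at the points $t\le q$ of layer $m$. So $|R_q(t)+R_t(q)|\le1$ for all $t$ and $q$. For given $q$, this quantity is zero except for at most $3N$ values of $t$. By periodicity, the third contribution equals
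\[ \sum_{q\bmod n}\sum_tz(q)z(t)\bigl(R_q(t)+R_t(q)\bigr)\ge-3N|z|^2 . \]
This proves \eqref{claim}.

On the other hand, $z$ has sum $0$ and is integral, so
\[ 2\sum_{q\bmod n} z(q)\xi_q\le(\max\xi-\min\xi)\sum_{q\bmod n}|z(q)|\le(\max\xi-\min\xi)\,|z|^2 . \]
Hence $\max\xi-\min\xi\ge\omega$. As $\omega\ge3N-15>0$, the $n$ integral points $v_q$ lie in no proper affine subspace of $\mathcal H$. They form a simplex of width at least $\omega$. It is lattice-free by Lemma \ref{empty}.
\end{proof}

\noindent\emph{Examples.} For $N=11$ and $L=28$, the dimension is $307$ and the width is at least $358$. For $N=100$ and $L=260$, the dimension is $25999$ and the width is at least $49425$.

\subsection{Proof of Theorem 1}

Let $d>110$, and choose
\[ N=\Bigl\lceil\tfrac12\sqrt d\,\Bigr\rceil,\qquad L=\Bigl\lfloor\frac{d+1}N\Bigr\rfloor-3,\qquad k=d+1-LN . \]
Then $N\ge6$, $L\ge8$ and $3N\le k<4N$. Let $P$ be the convex hull of the $d+1$ points
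\[ v_0,\dots,v_{n-1},\ v'_0,\dots,v'_{k-1}. \]
It has dimension $n-1<d$. By Lemmas \ref{span} and \ref{empty}, these points satisfy the hypotheses of Proposition \ref{lift}. By Proposition \ref{explicit}, $w(P)\ge\omega$. So for every large $p$ there is a lattice-free simplex of dimension $d$, volume $p/d!$ and width at least $\omega$.

Finally $LN\ge d+2-4N$, $L\le2\sqrt d-2$ and $N\le\frac12\sqrt d+1$. Therefore
\[ \omega\ge2d+29-21N-5L\ge2d-\tfrac{41}2\sqrt d+18>2d-21\sqrt d . \]
This proves Theorem 1. \qed

\medskip
\noindent\emph{Remarks.}

-- One may take $p$ prime. The lattices $M(y)$ considered in [K] thus already give the width $2d-O(\sqrt d)$.

-- There are infinitely many such simplices in each dimension $d>110$. So the finiteness threshold width of [BHHS], shown there to be at least $d-2$, exceeds $2d-21\sqrt d$.

\section{The square root is necessary for Laplacian simplices}

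\subsection{Laplacian simplices}

\begin{definition}
A simplex $\Delta$ of dimension $d\ge1$, with real vertices, is \emph{Laplacian} if its lattice can be identified affinely with $\Z^{d+1}/\Z\one\subset\R^{d+1}/\R\one$ in such a way that $\Delta$ is given by
\begin{equation}\label{lap}
y_i:=b_i+\sum_{j\ne i}a_{ij}(Y_i-Y_j)\ge0\qquad(0\le i\le d),
\end{equation}
where the $b_i$ are real and the $a_{ij}$ are non-negative.
\end{definition}

The simplices of [MSW] take this form when partial sums of coordinates are used as variables.

In the setting of par.~III, write $x\in\mathcal H$ as $\nabla X$ with $X=X^0+Y$. Here $X^0$ is a fixed integer sequence with $X^0(t+n)=X^0(t)+L-1$, and $Y$ is $n$-periodic. The $n$ inequalities $X\ge AX$ have the form \eqref{lap}. By Lemma \ref{super}, they hold on $P$. Since $A$ acts on periodic sequences as an irreducible stochastic matrix, they define a bounded set, which is therefore a simplex. It is hollow by Lemma \ref{barrier}. Thus the simplices of Theorem 1 project into hollow Laplacian simplices.

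\medskip
From now on $\Delta$ is any hollow Laplacian simplex, and the letters of par.~III are free again. The facet normals of $\Delta$ have a positive linear relation. After rescaling the inequalities, and with $a_{ii}=0$, we may assume
\[ \sum_ja_{ij}=\sum_ja_{ji}=:D_i>0,\qquad\sum_iD_i=1 . \]
Write \eqref{lap} as $y=b+\Lambda Y$, and let $D=\mathrm{diag}(D_i)$. The sum $h=\sum y_i>0$ does not depend on $Y$, and the vertices of $\Delta$ are given by $y=he_i$.

The matrix $\Lambda$ is invertible on $\one^\perp$. The digraph of the positive $a_{ij}$ is therefore connected. Its weights are balanced, so it is strongly connected. Let $S$ and $K$ be the symmetric and antisymmetric parts of $\Lambda$. Then
\begin{equation}\label{S}
2\langle\xi,S\xi\rangle=\sum_{i,j}a_{ij}(\xi_i-\xi_j)^2,
\end{equation}
so $S$ is positive definite on $\one^\perp$. On this space, the antisymmetric operator $B=S^{-1/2}KS^{-1/2}$ has eigenvalues $\sqrt{-1}\,\beta_1,\dots,\sqrt{-1}\,\beta_d$ with $\beta_k$ real. Put
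\[ \tau=\sum_k\frac{\beta_k^2}{1+\beta_k^2}=\|B(I+B)^{-1}\|_{HS}^2, \]
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

\subsection{Three estimates}

The first is a directed form of Foster's theorem on electrical networks [F].

\begin{lemma}\label{foster}
$w(\Delta)\le2h(d-\tau)$.
\end{lemma}

\begin{proof}
For $i\ne j$, let $\xi\in\one^\perp$ solve $\Lambda^T\xi=e_i-e_j$. Up to an additive constant, the integral form $Y_i-Y_j$ takes the value $h\xi_k$ at the $k$-th vertex.

Sum the numbers $(\Lambda^T\xi)_k=\sum_la_{lk}(\xi_k-\xi_l)$ over the indices $k$ at which $\xi$ is maximal. By strong connectivity the result is positive, so $i$ is one of these indices. In the same way, $\xi$ is minimal at $j$. Hence
\[ w(\Delta)\le h(\xi_i-\xi_j)=h\,\langle e_i-e_j,\Lambda^{-1}(e_i-e_j)\rangle . \]
Averaging with the weights $a_{ij}$ and using \eqref{S}, we get
\[ w(\Delta)\le2h\operatorname{tr}(S\Lambda^{-1})=2h\operatorname{tr}(I+B)^{-1}=2h(d-\tau).\qedhere \]
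\end{proof}

The second is the known relation between chip-firing and feedback arc sets [BL, PP]; see [AM] for its geometric meaning. We give the proof for real weights.

\begin{lemma}\label{chip}
The indices can be ordered so that $h\le1-\varphi$, where $\varphi=\sum_{i<j}a_{ij}>0$.
\end{lemma}

\begin{proof}
Start from $Y=0$. Since $\Delta$ is hollow, some $y_i$ is non-positive. Raise that $Y_i$ by $1$, and repeat indefinitely. Such a move adds $D_i$ to $y_i$ and subtracts $a_{ji}$ from each other $y_j$.

We always have $y_i\le\max(b_i,D_i)$ and $\sum y_i=h$. So $y$ stays bounded, and $Y$ stays bounded modulo $\one$. Consequently every coordinate is raised at some time. Stop when this has happened, and order the indices by the time of their last move. Then
\[ y_i\le D_i-\sum_{j>i}a_{ij}. \]
Summing over $i$ gives $h\le1-\varphi$. Strong connectivity gives $\varphi>0$.
\end{proof}

The third says that $\tau$ and $\varphi$ cannot both be small.

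\begin{lemma}\label{trade}
$\tau\ge\dfrac1{18\varphi}-\dfrac13$.
\end{lemma}

\begin{proof}
We may assume $\varphi\le\frac13$. Put $\widehat K=D^{-1/2}KD^{-1/2}$. Then
\[ \widehat K=(D^{-1/2}S^{1/2})\cdot B(I+B)^{-1}\cdot(S^{-1/2}\Lambda D^{-1/2}). \]
By \eqref{S} and the Cauchy--Schwarz inequality,
\[ \langle\xi,S\xi\rangle\le2\langle\xi,D\xi\rangle,\qquad|D^{-1/2}\Lambda^T\xi|^2\le2\langle\xi,S\xi\rangle . \]
So the two outer factors have operator norm at most $\sqrt2$, and
\begin{equation}\label{HS}
\|\widehat K\|_{HS}^2\le4\tau .
\end{equation}

Cut $[0,1]$ into consecutive intervals of lengths $D_0,\dots,D_d$, with midpoints $x_0,\dots,x_d$. Because the weights are balanced, for every $k$ we have
\[ \sum_{i>k\ge j}a_{ij}=\sum_{i\le k<j}a_{ij}\le\varphi . \]
It follows that $\sum_{i>j}a_{ij}(x_i-x_j)\le\varphi$. With $\psi(x)=\max(0,1-x/(3\varphi))$, this gives
\[ \sum_{i>j}(a_{ij}-a_{ji})\,\psi(x_i-x_j)\ge(1-\varphi)-\tfrac13-\varphi=\tfrac23(1-3\varphi). \]
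The function $\psi^2$ is convex, so Jensen's inequality gives
\[ \sum_{i>j}D_iD_j\,\psi(x_i-x_j)^2\le\iint_{0\le x'\le x\le1}\psi(x-x')^2\,dx\,dx'\le\varphi . \]
By the Cauchy--Schwarz inequality,
\[ \|\widehat K\|_{HS}^2=\frac12\sum_{i>j}\frac{(a_{ij}-a_{ji})^2}{D_iD_j}\ge\frac{2(1-3\varphi)^2}{9\varphi}\ge\frac2{9\varphi}-\frac43 . \]
The lemma now follows from \eqref{HS}.
\end{proof}

\subsection{Proof of Theorem 2}

Lemmas \ref{foster}, \ref{chip} and \ref{trade} give
\[ w(\Delta)\le2(1-\varphi)\Bigl(d+\frac13-\frac1{18\varphi}\Bigr)
\le2d+\frac79-2\varphi d-\frac1{9\varphi}
\le2d+\frac79-\frac{\sqrt{8d}}3 . \]
This proves Theorem 2. \qed

\medskip
The bound increases with $d$, and a projection of one lattice onto another cannot decrease the width. Let $w_{\rm Lap}(d)$ be the largest width of a lattice-free $d$-simplex that such a projection maps into a hollow Laplacian simplex. For $d>110$, Theorems 1 and 2 give
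\[ \tfrac13\sqrt{8d}-1<2d-w_{\rm Lap}(d)<21\sqrt d . \]

\medskip
\noindent{\bf Final Remark.} For arbitrary lattice-free simplices, Theorem 1 and \eqref{WX} leave the range
\[ (2-o(1))\log d\ \le\ 2d-\mathrm{Flt}(d)\ \le\ 2d-w(d)\ <\ 21\sqrt d . \]
Theorem 2 suggests that $\sqrt d$ is the true order of both differences, but we have not been able to remove the Laplacian hypothesis. An upper bound $o(\sqrt d)$ for $2d-w(d)$ would improve the best known lower bound on the flatness constant itself.

\section*{References}

\begin{itemize}
\setlength{\itemsep}{1pt}
\item[{[AM]}] Amini O., Manjunath M., Riemann--Roch for sub-lattices of the root lattice $A_n$, Electron. J. Combin. 17 (2010), R124.
\item[{[BHHS]}] Blanco M., Haase C., Hofmann J., Santos F., The finiteness threshold width of lattice polytopes, Trans. Amer. Math. Soc. Ser. B 8 (2021), 399--419.
\item[{[BL]}] Bj\"orner A., Lov\'asz L., Chip-firing games on directed graphs, J. Algebraic Combin. 1 (1992), 305--328.
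\item[{[BLPS]}] Banaszczyk W., Litvak A., Pajor A., Szarek S., The flatness theorem for nonsymmetric convex bodies via the local theory of Banach spaces, Math. Oper. Res. 24 (1999), 728--750.
\item[{[CS]}] Codenotti G., Santos F., Hollow polytopes of large width, Proc. Amer. Math. Soc. 148 (2020), 835--850.
\item[{[DKNS]}] Doolittle J., Katth\"an L., Nill B., Santos F., Empty simplices of large width, Forum Math. Sigma 13 (2025), e21.
\item[{[F]}] Foster R.M., The average impedance of an electrical network, Reissner Anniversary Volume, 1949, 333--340.
\item[{[HZ]}] Haase C., Ziegler G.M., On the maximal width of empty lattice simplices, European J. Combin. 21 (2000), 111--119.
\item[{[IS]}] Iglesias-Vali\~no \'O., Santos F., Classification of empty lattice 4-simplices of width larger than two, arXiv:1704.07299.
\item[{[K]}] Kantor J.-M., On the width of lattice-free simplices, Compositio Math. 118 (1999), 235--241.
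\item[{[MSW]}] Mayrhofer L., Schade J., Weltge S., Lattice-free simplices with lattice width $2d-o(d)$, IPCO 2022; arXiv:2111.08483.
\item[{[PP]}] Perrot K., Pham T.V., Feedback arc set problem and NP-hardness of minimum recurrent configuration problem of chip-firing game on directed graphs, arXiv:1303.3708.
\item[{[S]}] Seb\H{o} A., An introduction to empty lattice simplices, IPCO 1999, Lecture Notes in Comput. Sci. 1610, 400--414.
\item[{[SZ]}] Song Z., Zhang X., Resolving the subspace flatness conjecture, arXiv:2612.24261.
\item[{[Wh]}] White G.K., Lattice tetrahedra, Canad. J. Math. 16 (1964), 389--396.
\item[{[WX]}] Wang J., Xue F., The flatness and subspace flatness conjectures, arXiv:2612.28987.
\end{itemize}

\end{document}
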